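# Residence Times of Grains in the Abelian Sandpile: Error Bounds and the Exact Correction to Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading finite-size correction to the distribution of residence times in the uniformly driven Bak–Tang–Wiesenfeld sandpile. On a cube of side $L$ in any dimension $d\ge2$, a grain stays longer than $\tau\bar M$ with probability $e^{-\tau}[1+a_L(\tau-1)]+o(1/L)$. Here $\bar M$ is the mean mass of the pile and $a_L$ is the relative mass deficit due to its surface. For the square we obtain $\lim La_L=0.6847\ldots$ in closed form. For piles of arbitrary shape we bound the deviation from the exponential, and prove that the exponential law holds if and only if the ratio of surface to volume tends to zero. We also show that on a cube, for driving of bounded density, the residence time is to leading order a deterministic functional of the grain's path. No assumption about avalanche statistics is used.

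---

The sandpile of Bak, Tang and Wiesenfeld (BTW) [1] is the best understood model of self-organized criticality. Its steady state is uniform on the recurrent configurations [2], and these correspond to spanning trees [3]. On the square lattice the height probabilities and the mean height $17/8$ are known exactly [4,5]. A review is given in [6].

Much less is known about the motion of individual grains. Residence times have been measured in ricepiles [7] and studied in slope models, where burial of grains produces broad tails [8,9]. Tracer diffusion has also been studied in conserved stochastic sandpiles [10]. For the BTW model, following work on the chain [11], Dhar and Pradhan [12] described a marked grain as a random walker whose jump rate is proportional to the mean local toppling rate. For uniform driving they deduced that the survival probability $S(t)$ approaches $\exp(-t/\bar M)$. Their derivation assumes that the correlated topplings may be replaced by their mean rate, and it gives no error bound. In two dimensions their simulations showed a correction $g(t/L^2)/L$, with $g$ undetermined. For the chain they obtained the correction by assuming an exponential with shifted amplitude and rate. We know of no later proof of the exponential law or calculation of $g$.

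In this paper we prove three results for the BTW model on a finite set $\Lambda\subset\mathbb Z^d$ of $V$ sites. Let $R(x)$ be the lattice distance from $x$ to the complement of $\Lambda$, and let $\partial\Lambda$ be the set of sites with $R=1$. First, *for uniform driving, any $d$ and any shape,*

$$
\frac{|\partial\Lambda|}{4d^2V}\le\sup_{t\ge0}\big|S(t)-e^{-t/\bar M}\big|\le C_d\,\kappa,\qquad \kappa=\frac1V\sum_{x\in\Lambda}\frac{\ln^4 (2R(x))}{R(x)}. \tag{1}
$$

For a cube the error is therefore of order $1/L$, up to logarithms.

The other two results concern $\Lambda=\{1,\dots,L\}^d$ with $d\ge2$. Let $\rho$ be the mean height in the infinite-volume limit, and $n(x)$ the mean number of topplings at $x$ per added grain. *Suppose grains are added at $x$ with probability $r(x)\le B/V$. Then the residence time $T$ of a grain, and the successive sites $\omega_0,\omega_1,\dots$ of its path in $\Lambda$, satisfy*

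$$
\mathbb E|T-\Theta|\le CVL^{-c},\qquad \Theta=\frac{\rho}{2d}\sum_k\frac1{n(\omega_k)}, \tag{2}
$$

*where $C,c>0$ depend only on $d$ and $B$.* This justifies the picture of [12] path by path, with jump rate $2dn(x)/\rho$.

Our main result is the correction to scaling. *For uniform driving and any $\tau_0>0$, uniformly in $\tau=t/\bar M\ge\tau_0$,*

$$
S(t)=e^{-\tau}\big[1+a_L(\tau-1)\big]+o(1/L),\qquad a_L=1-\frac{\bar M}{\rho V}. \tag{3}
$$

*In two dimensions,*

$$
\lim_{L\to\infty}La_L=\frac8{17}\Big(2-\frac1{\sqrt2}+\frac3{2\pi}\arcsin\frac13\Big)=0.6847\ldots \tag{4}
$$

The model is as follows. A site with height $z(x)\ge2d$ topples: $2d$ of its grains are chosen uniformly and sent, in random order, one to each neighbour. Grains leaving $\Lambda$ are lost. A time step consists of adding one grain and relaxing the pile, which is started in the steady state. A grain added in step $i$ and lost in step $i+T$ has residence time $T$, and $S(t)=\mathrm{Prob}(T>t)$ for integers $t\ge0$.

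Topplings may be ordered by any fixed rule, possibly random, that uses only the heights during the current avalanche. This includes the parallel update of [12]. There the simultaneously unstable sites lie on one sublattice, so they can be toppled one at a time.

All functions vanish outside $\Lambda$. We write $\Delta f(x)=\sum_{y\sim x}[f(x)-f(y)]$ for the toppling matrix, $G=\Delta^{-1}$, $P=1-\Delta/2d$, and $(f,g)=\sum_x f(x)g(x)$. An addition at $x$ causes on average $G(x,y)$ topplings at $y$ [2], so $n=Gr$. The sign $\lesssim$ hides constants depending only on $d$ and $B$. We use standard estimates for simple random walk [13] freely. A quantity is called *negligible* if it decays faster than every power of $L$.

The method is easiest to see on a uniformly driven chain of $L$ sites, although the identities (5)–(7) hold for any $\Lambda$. Call the sequence of heights, additions and topplings, with the grains unmarked, the *history*. Let $z$ be the configuration at time $0$. Let $f_t(x)$ be the probability, given the history, that a grain at $x$ at time $0$ is still present $t$ steps later.

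The mean number of original grains left at time $t$ is $M(t)=\mathbb E(f_t,z)$. Counting the newer grains as well gives $\bar M=M(t)+\sum_{s<t}S(s)$. Hence

$$
M(0)=\bar M,\qquad M(t)-M(t+1)=S(t). \tag{5}
$$

This is the mass balance behind the first-moment identity of [11,12]. It implies $\mathbb ET\le\bar M$ for any driving.

Now mark the grain added in step $0$, at a site $X$. Addition at a fixed site permutes the recurrent configurations [2], so $X$ is independent of $z$ and of $f_t$. Let $f_t^-$ be the survival probability when the avalanche of step $0$ is included. Then

$$
S(t)=\frac1V\mathbb E(f_t,1)-\frac1V\sum_xD_x,\qquad D_x=\mathbb E\big[f_t(x)-f_t^-(x)\,\big|\,X=x\big]. \tag{6}
$$

Thus $M(t)=\rho V[S(t)+\mathcal E(t)]$, where

$$
\mathcal E(t)=\frac{\mathbb E(f_t,z-\rho)}{\rho V}+\frac1V\sum_xD_x .
$$

Solving Eq. (5), with $q=1-1/(\rho V)$, gives the exact relation

$$
S(t)=\frac{\bar M}{\rho V}q^t-\mathcal E(t)+\frac1{\rho V}\sum_{s<t}q^{t-1-s}\mathcal E(s). \tag{7}
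$$

On the chain $\rho=1$, and at most one site is empty. The first term of $\mathcal E$ is then at most $1/L$ in size, and the second is the effect of a single avalanche.

In higher dimensions $z-\rho$ is not small, and it is correlated with $f_t$. We control this by showing that $f_t$ is regular for every history. Retain each toppling independently with probability $2d/z'$, where $z'$ is the height just before it. Write the sites of the retained topplings in order, as a word. Draw an independent simple random walk $\omega$, listed up to its last site before it leaves $\Lambda$.

The marked grain can be realized by advancing it along $\omega$ whenever its site appears in the word. So *the grain has left exactly when $\omega$ is a subsequence of the word.* In particular $f_t^-\le f_t$. A subsequence remains one when its first letter is deleted, and therefore $f_t\ge Pf_t$. That is,

$$
0\le f_t\le1,\qquad \Delta f_t\ge0\ \text{ on }\Lambda. \tag{8}
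$$

To use this, we make a Whitney decomposition. For a dyadic cube $Q$, let $kQ$ be the concentric cube $k$ times as wide. Partition $\Lambda$ into *cells*: the maximal dyadic cubes with $9Q\subset\Lambda$, and the remaining single sites. On a cell $Q$ of side $\ell$, the depth $R$ is comparable to $\ell$. Let $[w]_Q$ be the mean of $|w|$ over $5Q$. If $f$ and $f'$ satisfy Eq. (8) and $w=f-f'$, then

$$
\sum_{7Q\cap\Lambda}\Delta f\lesssim\ell^{d-2},\qquad \sum_{e\text{ touching }Q}|\nabla_e w|\lesssim\ell^{d-1}[w]_Q^{1/2}, \tag{9}
$$

where $\nabla_e$ is the difference across the edge $e$.

Both bounds are trivial for $\ell=1$. Otherwise take a cutoff $\chi\ge0$, equal to $1$ on $7Q$ and to $0$ outside $9Q$, with $|\Delta\chi|\lesssim\ell^{-2}$. The first bound follows from $(\chi,\Delta f)=(\Delta\chi,f)$. Next,

$$
\sum_{y\sim x}[f(y)-f(x)]^2\le\Delta(2f-f^2)(x).
$$

The same cutoff and Cauchy–Schwarz then give $\sum_{7Q}|\nabla f|\lesssim\ell^{d-1}$. So if $\chi'$ is a smooth cutoff between $3Q$ and $5Q$, we have $\|\Delta(\chi'w)\|_1\lesssim\ell^{d-2}$. The second bound follows on applying to $\phi=\chi'w$ the inequality

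$$
\|\nabla\phi\|_1^2\lesssim\|\phi\|_1\|\Delta\phi\|_1, \tag{10}
$$

with norms taken on $\mathbb Z^d$. To verify it, let $\tilde P=1-\Delta/4d$ on $\mathbb Z^d$ and write $\phi=\tilde P^m\phi+(4d)^{-1}\sum_{j<m}\tilde P^j\Delta\phi$. The gradient of the kernel $\tilde P^j$ has $\ell^1$ norm $\lesssim(1+j)^{-1/2}$. Now take $m=\lceil\|\phi\|_1/\|\Delta\phi\|_1\rceil$.

We measure the fluctuations of $z$ by their discrepancy on cubes, in the spirit of [14]. Let $K_Q$ be the maximum of $|\sum_{Q'}(z-\rho)|/\ell'^{\,d-1}$ over dyadic cubes $Q'\subset Q$, where $\ell'$ is the side of $Q'$. Expand any function $w$ into its mean on $Q$ and the differences between its means on $Q'$ and on the parent of $Q'$. By the Poincaré inequality, each difference is $\lesssim\ell'^{\,1-d}\sum_{\rm parent}|\nabla w|$. Hence

$$
\Big|\sum_Qw(z-\rho)\Big|\lesssim K_Q\Big[\frac1\ell\sum_Q|w|+\ln(2\ell)\sum_{e\subset Q}|\nabla_e w|\Big]. \tag{11}
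$$

For $w$ as in Eq. (9), this gives

$$
|(w,z-\rho)|\lesssim\sum_QK_Q\ln(2\ell)\,\ell^{d-1}[w]_Q^{1/2}. \tag{12}
$$

We next show that *for any dyadic cube $Q\subset\Lambda$ of side $\ell$ and any $\lambda\ge\ln(2\ell)$,*

$$
\mathrm{Prob}\Big(\Big|\sum_Q(z-\rho)\Big|>C\lambda^3\ell^{d-1}\Big)\le e^{-\lambda}. \tag{13}
$$

This is trivial for $d=1$, so let $d\ge2$. We use the burning bijection of Cori and Le Borgne [15], written in a local form like that of [16].

Merge the complement of $\Lambda$ into a sink, initially the only burnt vertex. Give the edges independent labels, uniform on $[0,1]$. Repeatedly examine the unexamined edge of largest label that joins a burnt vertex to an unburnt site $x$. If the number of unexamined edges at $x$ has now fallen to $z(x)$, burn $x$ and keep the edge.

For recurrent $z$ every site burns, since an unburnt remainder would be a forbidden subconfiguration [2]. The kept edges form a spanning tree. Given the labels, the tree determines the whole process and hence $z$. Trees and recurrent configurations are equal in number, so the tree is uniform and independent of the labels.

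An edge $e$ outside the tree closes a cycle. Call $e$ *active*, and put $\xi_e=1$, if it has the least label on this cycle. Put $\xi_e=0$ for all other edges.

Let $e=xy$, with $x$ burnt first. Then $e$ contributes one grain to $x$, unless $x$ is the sink. It contributes one grain to $y$ exactly when it is never examined, and this happens exactly when it is active. To see this for $e$ outside the tree, split the tree path from $x$ to $y$ into two branches at its *top*, the vertex nearest the sink along the tree. The least edge $e^*$ of the path is examined only after the other branch has burnt completely, so $e^*$ lies on the branch of $y$. If $e$ has a larger label than $e^*$, it is examined before $e^*$. Otherwise the branch of $y$ always offers a larger label than that of $e$, until $y$ burns.

Let $\xi$ be the probability that an edge is active in the wired uniform spanning forest of $\mathbb Z^d$, where only finite cycles count. Put $\rho=d(1+\xi)$. Equation (13) will show that this is the bulk density. If $\phi_e$ is the mean of $\phi$ over the ends of $e$, the above description gives

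$$
(\phi,z-\rho)=\sum_e\phi_e(\xi_e-\xi)+\sum_eJ_e\nabla_e\phi. \tag{14}
$$

Here $J_e=\pm(1-\xi_e)/2$, and the sign records which end burns first. In particular,

$$
\sum_Q(z-\rho)=\sum_{e\subset Q}(\xi_e-\xi)+O(\ell^{d-1}).
$$

We need three known facts about uniform spanning trees [17,18]:

- An edge is present with probability equal to its effective resistance.
- Increasing functions of disjoint sets of edges are negatively correlated.
- On the edges inside $\Lambda$, the tree can be coupled to be contained in the forest of $\mathbb Z^d$.

At depth $R$, the resistances of an edge in the two networks differ by $O(R^{-d})$. This follows from Dirichlet's principle, on cutting off the dipole potential of $\mathbb Z^d$ at distance $R$. So an edge at this depth belongs to the forest but not to the tree with probability $O(R^{-d})$.

An edge closing a cycle of length $j$ is active with probability $1/j$. Thus a missing edge at distance $i$ from $e$ can remove only an activity probability $O(1/(1+i))$. For $e$ at depth $R$, we treat cycles of length at most $m\le R/2$ in this way and bound the others directly. This gives

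$$
|\mathbb E\xi_e-\xi|\lesssim m^{d-1}R^{-d}+p_m/m. \tag{15}
$$

Here $p_m\le2$ is the sum, over the two ensembles, of the probabilities that the cycle is longer than $m$. Taking $m=R/2$ gives $O(1/R)$, so $\sum_{e\subset Q}|\mathbb E\xi_e-\xi|\lesssim\ell^{d-1}\ln(2\ell)$.

For the fluctuations, take $j=2,4,\dots,\ell$ and tile $Q$ by blocks of side $j$. Assign each edge to the block of its lower end. In each block let $Y$ count the active edges whose cycle length lies in $[j,2j)$, or is at least $\ell$ when $j=\ell$.

Given the tree, an edge is counted and has label above $A\lambda/j$ with probability at most $e^{-A\lambda/2}$. By the Chernoff bound, a block has $O(A\lambda j^{d-1})$ labels below $A\lambda/j$, except with probability $e^{-A\lambda}$. Taking $A$ to be a large constant, we may therefore truncate every $Y$ at $C\lambda j^{d-1}$. This changes nothing outside an event of probability $e^{-\lambda}/2$, and it shifts the total mean by $O(1)$.

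For $j<\ell$ and fixed labels, $Y$ is an increasing function of the edges within distance $2j$ of its block. It also depends only on the labels of those edges. Split the blocks into $7^d$ classes, so that within a class these sets of edges are disjoint. Negative correlation and independence of the labels give, within a class,

$$
\mathbb E\prod e^{\theta Y}\le\prod\mathbb Ee^{\theta Y}
$$

for both signs of $\theta$. So Hoeffding's inequality applies. Except with probability $e^{-A\lambda}$, the sum over a class differs from its mean by

$$
\lesssim\lambda^{3/2}j^{d-1}(\ell/j)^{d/2}\le\lambda^{3/2}\ell^{d-1}.
$$

For $j=\ell$ the truncation alone gives this bound. Summing over the $O(\lambda)$ values of $j$ proves Eq. (13).

Since always $K_Q\lesssim\ell$, a union bound gives $\mathbb EK_Q\lesssim\ln^3(2\ell)$. Equation (12) then yields

$$
\mathbb E|(f_t,z-\rho)|\lesssim V\kappa,\qquad |\bar M-\rho V|\lesssim V\kappa, \tag{16}
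$$

the second bound being the case $t=0$.

It remains to estimate the first avalanche. Let $N$ be the number of jumps that the added grain makes in it. Write $f=f_t$. The subsequence description gives, for any $m$,

$$
f(X)-f^-(X)\le(f-P^mf)(X)+\mathrm{Prob}(N>m\mid\text{history}). \tag{17}
$$

Let $W$ be the number of topplings at $X$. No site topples more often, by the decomposition into waves [19]. Let $u$ count the topplings so far, and let $z^0$ be the stable configuration before the addition. The current height is $z'=z^0+\delta_X-\Delta u$. When the grain's site $x$ topples, the value of $u$ at the grain's position increases on average by

$$
1-\frac{2d}{z'}-\frac{\Delta u(x)}{z'}=\frac{2z'-2d-z^0(x)-\delta_X(x)}{z'}\ge\frac{1-\delta_X(x)}{z'} .
$$

The jump probability is $2d/z'$, and $0\le u\le W$. So from any moment on, the mean number of further jumps is at most $2dW$ from sites other than $X$, and at most $W$ from $X$. Iterating Markov's inequality gives

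$$
\mathrm{Prob}(N>m\mid\text{history})\le2e^{-cm/W}. \tag{18}
$$

On an interval or a cube, $W\le R(X)$. Indeed, if the nearest face is $y_1=0$, then toppling each $y$ a total of $\min(y_1,X_1)$ times leaves all heights below $2d$. By the least action principle [20], the true toppling numbers are no larger. For any shape with $d\ge2$ we use instead

$$
\mathrm{Prob}(W>R\mid X=x)\le G(x,x)/R\lesssim\ln(2R)/R .
$$

Finally, $f-P^mf=(2d)^{-1}\sum_{j<m}P^j\Delta f$. A walk of $m$ steps travels a distance $\ell$ with probability $O(e^{-c\ell^2/m})$. So Eq. (9) gives

$$
\sum_Q(f-P^mf)\lesssim m\ell^{d-2}\qquad\text{for }m\lesssim\ell^{3/2}. \tag{19}
$$

With $m=\lceil C\ell\ln(2\ell)\rceil$, Eqs. (17)–(19) give $\sum_QD_x\lesssim\ell^{d-1}\ln(2\ell)$. Hence $|\mathcal E(t)|\lesssim\kappa$ for all $t$, and Eqs. (7) and (16) prove the upper bound in Eq. (1).

For the lower bound, note that raising a height preserves recurrence. So a site has height $2d-1$ with probability at least $1/2d$. A grain added at a boundary site of this height leaves in the first toppling with probability at least $1/2d$. Thus $\mathrm{Prob}(T=0)\ge|\partial\Lambda|/(4d^2V)$, which completes Eq. (1).

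The number of sites with $R\le j$ is $O(j^d|\partial\Lambda|)$, so $\kappa\to0$ whenever $|\partial\Lambda|/V\to0$. It follows that *$T/\bar M$ converges in law to a unit exponential if and only if $|\partial\Lambda|/V\to0$.*

From now on $\Lambda$ is a cube and $d\ge2$. We first prove Eq. (2), so the driving is any $r\le B/V$. Put $v=Vn$. Comparison with the one-dimensional Green function gives

$$
\sum_{y:\,y_1=j}G(x,y)\le\min(x_1,j), \tag{20}
$$

and similarly for the other faces. Hence $v\lesssim LR$. Since $|\Delta v|\le B$, the interior gradient estimate gives $|\nabla v|\lesssim L$.

Let $\epsilon=L^{-1/9}$, and let $\Theta_\epsilon$ be $\Theta$ with $v$ replaced by $v+\epsilon L^2$. We consider times up to $V/\epsilon^2$, in windows of $\eta V=\lceil\epsilon^7V\rceil$ steps.

Let $h=G(z-\rho)$. By Eq. (13), all $K_Q$ are $O(\ln^6L)$ except with negligible probability. For $w=G(x,\cdot)$, Eq. (20) gives $\sum_y w(y)/R(y)\lesssim L$. Also $\|w\|_1\lesssim L^2$ and $\|\Delta w\|_1=2$ on $\mathbb Z^d$, so Eq. (10) gives $\|\nabla w\|_1\lesssim L$. Then Eq. (11) gives $|h|\le L^{1+o(1)}$.

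If $A(x)$ counts the additions at $x$ in a window, Bernstein's inequality gives $GA\le\eta v+L^{1+o(1)}$. Outside a negligible set of histories, these bounds hold at all sites, all integer times and all windows considered. Fix such a history. The toppling numbers in a window equal $GA+h_{\rm start}-h_{\rm end}$, so they too are at most $\eta v+L^{1+o(1)}$.

Consider a walker that reads the word of retained topplings *backwards*, making a random jump whenever its site appears. Let $u$ and $A'$ count the topplings and additions between the start of the window and the current moment. Then $H=u-h_{\rm start}$ satisfies $\Delta H=\rho+A'-z'$. When the walker passes backwards over a toppling at its site $x$, the value of $H$ at its position falls on average by

$$
1+\frac{\Delta H(x)}{z'}=\frac{\rho+A'(x)}{z'}\ge\frac{\rho}{2d}\cdot\frac{2d}{z'},
$$

where $H$ and $z'$ are taken just before the toppling. The last factor is the jump probability. So the number $N$ of jumps in the rest of the window, starting from $x$ at any moment, satisfies

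$$
\frac\rho{2d}\mathbb EN\le\eta v(x)+L^{1+o(1)}\le\eta\big[v(x)+\epsilon L^2/2\big]. \tag{21}
$$

As in Eq. (18), $N\le\eta L^2\ln^2L$ except with negligible probability. With a similar exception, the walker moves at most $\eta^{1/2}L\ln^2L$, so that $v$ changes by less than $\epsilon L^2/2$. If the walker enters the window at $x$, the window then contributes to $\Theta_\epsilon$ at most

$$
\frac{\rho V}{2d}\,\frac{\min(N,\eta L^2\ln^2L)}{v(x)+\epsilon L^2/2}.
$$

This quantity has conditional mean at most $\eta V$, and it is $O(\epsilon^6V\ln^2L)$. There are $O(\epsilon^{-9})$ windows. By Azuma's inequality, the probability that the walker accumulates more than $t+\epsilon V$ in $t$ time steps is negligible.

If $\omega$ is a subsequence of the word, then its reverse is a subsequence of the reversed word. A backward walker following the reversed path therefore completes it. A given $\omega$ with $m$ letters has probability at most $(2d)^{1-m}$, which is the probability that a walk begins with its reverse. We sum over the last site of $\omega$ and over $m\le L^3$, longer paths being negligible. For every starting site $x$ and every $t\le V/\epsilon^2$, this shows that

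$$
\mathrm{Prob}_x\big(\text{exit within }t\text{ steps},\ \Theta_\epsilon>t+\epsilon V\ \big|\ \text{history}\big)\ \text{ is negligible.} \tag{22}
$$

Also $\Theta_\epsilon\lesssim V|\omega|/(\epsilon L^2)$, so values above $V/\epsilon^2$ contribute negligibly. Hence $\mathbb E(\Theta_\epsilon-T)_+\lesssim\epsilon V$.

The opposite inequality comes from the means. The path visits $y$ on average $2dn(y)$ times, so

$$
\mathbb E\Theta=\rho V,\qquad\mathbb E(\Theta-\Theta_\epsilon)=\rho\sum_y\frac{\epsilon L^2}{v(y)+\epsilon L^2}.
$$

At least half the weight of $r$ lies at depth of order $L$, and so $v\gtrsim L^2$ at such depths. Below these depths, a walk doubles its depth before leaving with probability bounded away from zero. Thus $v\gtrsim L^2(R/L)^C$, and the last sum is $O(VL^{-c})$. Since $\mathbb ET\le\bar M\le\rho V+O(V\kappa)$, we obtain

$$
\mathbb E|T-\Theta_\epsilon|=\mathbb E(T-\Theta_\epsilon)+2\mathbb E(\Theta_\epsilon-T)_+\lesssim VL^{-c}.
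$$

This proves Eq. (2).

We now return to uniform driving and determine the finite-size correction. We must show that $\mathcal E(t)=o(1/L)$ when $t$ is of order $V$. We compare $f_t$ with the deterministic function

$$
F_t(x)=\mathrm{Prob}_x(\Theta_\epsilon>t+\epsilon V),
$$

which also satisfies Eq. (8). By Eq. (22), $f_t\ge F_t$ up to negligible errors. By Eqs. (1), (2) and (6), the spatial means of both $\mathbb Ef_t$ and $F_t$ are within a negative power of $L$ of $e^{-t/\bar M}$. So for some $0<\delta<1$,

$$
\mathbb E\|f_t-F_t\|_1\lesssim VL^{-\delta},\qquad t\le V\ln^2L. \tag{23}
$$

Both functions are small near the boundary. For $F_t$ we claim

$$
\sum_{x:\,x_1=j}F_t(x)\lesssim L^{d-1}(1+V/t)(j/L)^{1/3}. \tag{24}
$$

We may assume $j\le L/100$. Put $k=\lceil\sqrt{jL}\rceil$ and discard the fraction $O(k/L)$ of sites within $2k$ of another face. From any remaining $x$, consider the box $0<y_1<k$, $|y_i-x_i|<k$ for $i>1$. The walk leaves this box elsewhere than at $y_1=0$ with probability $O(j/k)$. Inside it $v(y)\gtrsim ky_1$, by the gambler's ruin estimate. By Eq. (20), the mean of $\Theta$ accumulated in the box is

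$$
\lesssim V\sum_{i<k}\frac{\min(i,j)}{ki}\lesssim V\frac jk\ln\frac{2k}j .
$$

Markov's inequality now gives Eq. (24).

For $f_t$ we use Eq. (8). Let $j\le k<i\le2k$, where now $k=\lceil L^{1-\delta/2}\rceil$. With probability bounded below, a walk from the plane $x_1=i$ hits the plane $x_1=j$ before reaching $x_1=3k$ or moving a distance $k$ sideways. Optional stopping and translation along the planes give

$$
\sum_{x_1=j}f_t\lesssim kL^{d-2}+\sum_{x_1=i}f_t .
$$

Average over $i$ and apply Eqs. (23) and (24). For layers thicker than $k$, use Eq. (23) directly. With $b=\delta/12$, the result is that for all $j$,

$$
\sum_{R(x)\le j}\mathbb E|f_t-F_t|\lesssim jL^{d-1-b},\qquad VL^{-b}\le t\le V\ln^2L. \tag{25}
$$

For $j\le L^{1/2}$ the same bound holds for $\mathbb Ef_t$ itself. We keep $t$ in this range.

There are $O((L/\ell)^{d-1})$ cells of side $\ell$. By Eq. (25), the sum of $\mathbb E[f_t-F_t]_Q$ over them is $O((L/\ell)^{d-1}L^{-b})$. Equation (12) and Cauchy–Schwarz give

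$$
\mathbb E|(f_t-F_t,z-\rho)|\le L^{d-1-b/2+o(1)}. \tag{26}
$$

The term involving $F_t$ depends only on the mean height profile. We show that

$$
|(F_t,\mathbb Ez-\rho)|\lesssim\sum_Q\beta(\ell)\,\ell^{d-1}[F_t]_Q^{1/2}, \tag{27}
$$

where $\beta$ is bounded and $\beta(\ell)\to0$ as $\ell\to\infty$.

For $d=2,3$, the forest of $\mathbb Z^d$ is a single tree with one end, and it is the local limit of the wired trees [18,21]. The tree path joining the ends of $e$ is therefore finite. When its edges are removed, only the component of its top is infinite. So the path and its top can be read from a large fixed box, with probability close to one. It follows that $\mathbb EJ_e$ converges as the depth $R$ of $e$ grows, and the limit is zero by reflection symmetry. It also follows that $p_{\theta R}\to0$ for each fixed $\theta>0$. Equation (15), with $m=\theta R$ and $\theta$ small, then gives $\mathbb E\xi_e-\xi=o(1/R)$. Now Eqs. (14) and (9) yield Eq. (27).

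For $d\ge4$ we use the identity [4,22]

$$
2\,\mathbb Ez(x)=2d-1+\sum_{y\sim x}\mathrm{Prob}(x\text{ lies on the loop-erased walk from }y\text{ to the sink}).
$$

Compare the loop erasure at the exit from $\Lambda$ with that of the whole infinite walk. After its last visit, $x$ can be erased only by a return to a site visited earlier. Suppose the walk has reached distance of order $k\le R/4$ before this last visit. A disagreement then needs a return to $x$ from distance of order $k$, followed by a return to that distance from distance $R$. This has probability $O(k^{2-d}(k/R)^{d-2})$. A return to $x$ from distance $R/4$ has probability $O(R^{2-d})$. Summing over dyadic $k$ shows that $\mathbb Ez(x)$ is within $O(R^{2-d}\ln(2R))$ of a constant. By Eq. (16) the constant is $\rho$, and Eq. (27) follows.

Combining Eqs. (24) and (27), and summing over dyadic $\ell\le L$, we get

$$
|(F_t,\mathbb Ez-\rho)|\lesssim L^{d-1}\Big(1+\frac Vt\Big)^{1/2}\sum_\ell\beta(\ell)\Big(\frac\ell L\Big)^{1/6}=o(L^{d-1})\Big(1+\frac Vt\Big)^{1/2}. \tag{28}
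$$

We also need $\sum_xD_x=o(L^{d-1})$. Since $D_x\le\mathbb Ef_t(x)$, the cells with $\ell\le L^{b/2}$ contribute $O(L^{d-1-b/2})$. Consider the larger cells.

For $d\ge3$, the toppling numbers $u$ of a completed avalanche satisfy $\Delta u\le2d$. Hence $W\le m+P^mu(X)$, and

$$
\mathrm{Prob}(W>2m\mid X=x)\le(P^mG)(x,x)/m\lesssim m^{-d/2}.
$$

So $W\le\ell^{4/5}$ except with probability $O(\ell^{-6/5})$. Taking $m=\lceil\ell^{5/6}\rceil$ in Eqs. (17)–(19) gives $\sum_QD_x\lesssim\ell^{d-7/6}$. The total over the larger cells is $O(L^{d-1-b/12})$.

For $d=2$, put $\gamma=L^{-b/6}$, $m_1=\lceil\gamma\ell\ln^2L\rceil$ and $m_2=\lceil\ell\ln^2L\rceil$. Recall that $W\lesssim\ell$. Up to negligible terms, Eqs. (17) and (18) give, at the site $X=x$,

$$
f-f^-\le(f-P^{m_1}f)+\mathbf 1_{W>\gamma\ell}\,(f-P^{m_2}f).
$$

By Eq. (19), the first term contributes $O(m_1)$ to $\sum_QD_x$. For the second, $\gamma\ell\ge\ell^{2/3}$, so a walk of $m_2$ steps travels a distance $\gamma\ell$ only with negligible probability. Using $G\lesssim\ln L$ and a cutoff on the scale $\gamma\ell$, we find, again up to negligible terms,

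$$
(f-P^{m_2}f)(x)\lesssim\ln L\Big[\sum_{|y-x|\le2\gamma\ell}\Delta F_t(y)+\gamma^{-2}[f-F_t]_Q\Big].
$$

On the event $[f-F_t]_Q\le\gamma^4$, the bracket is at most a deterministic function whose sum over $Q$ is $O(\gamma^2\ell^2)$, by Eq. (9). Also $W>\gamma\ell$ has probability $O(\ln L/(\gamma\ell))$. This event therefore contributes $O(\gamma\ell\ln^2L)$.

On the complementary event we drop the indicator, and use Eq. (19) and the independence of $f$ and $X$. The contribution is $O(m_2\gamma^{-4}\mathbb E[f-F_t]_Q)$. Summing over cells with Eq. (25) gives $\sum_xD_x\le L^{1-b/6+o(1)}$.

We have shown that

$$
|\mathcal E(t)|\le o(1/L)\,(1+V/t)^{1/2}
$$

uniformly for $VL^{-b}\le t\le V\ln^2L$. The singularity at small $t$ is integrable, and earlier times contribute only $O(\kappa L^{-b})$ to the sum in Eq. (7). Hence, for $t\ge\tau_0\bar M$,

$$
S(t)=\frac{\bar M}{\rho V}\,e^{-t/(\rho V)}+o(1/L). \tag{29}
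$$

For $t>V\ln^2L$ this follows from the monotonicity of $S$. Expanding in $a_L=O(\ln^5L/L)$ gives Eq. (3).

In two dimensions the amplitude can be evaluated. The mean mass is the number $2L(L-1)$ of internal edges, plus the ratio of the numbers of spanning unicycles and spanning trees [22]. By planar duality, this is the ratio of two-component spanning forests to spanning trees on the $(L+1)\times(L+1)$ grid with free boundary. We use the formula of Kassel and Wilson [23] for this ratio. Written in terms of effective resistances $\Omega$ and any fixed vertex $o$, it gives

$$
\bar M=2L(L-1)+\sum_{\text{edges }xy}\Big[\tfrac14\Omega(x,y)^2+\tfrac34\big(\Omega(x,o)-\Omega(y,o)\big)^2\Big]. \tag{30}
$$

Take $o$ at a corner. The Green function of the free grid is a sum of four images of the Green function of a torus of side $2L+2$. The first and second differences of the latter decay as the inverse distance and its square. So a summand at distance $j$ from the boundary is $1/16+O((1+j)^{-2})$. By dominated convergence, the term of order $L$ can be computed in the half-plane, with a single image.

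Let $b_j$ be the potential kernel of $\mathbb Z^2$ on an axis,

$$
b_j=\frac1\pi\int_0^\pi\frac{1-\cos j\theta}{4s\sqrt{1+s^2}}\,d\theta,\qquad s=\sin\frac\theta2 .
$$

Put $c_j=2b_j-b_{j-1}-b_{j+1}$ and $g_j=b_{j+1}-b_{j-1}$, and number the rows $i=0,1,\dots$. An edge within row $i$ has resistance $\frac12+c_{2i+1}$, and the difference of its resistances to $o$ tends to zero. An edge between rows $i$ and $i+1$ has resistance $\frac12+c_{2i+2}$, and the difference tends to $g_{2i+2}$. There are $2L(L+1)$ edges, so

$$
\bar M=2L(L-1)+\frac{L(L+1)}8+L\Big[\sum_{j\ge1}(c_j+c_j^2)+3\sum_{i\ge1}g_{2i}^2\Big]+o(L).
$$

The sum of the $c_j$ telescopes to $b_1=1/4$. The $c_j$ are the Fourier coefficients of $-|s|/\sqrt{1+s^2}$, with $c_0=-1/2$. Parseval's identity gives

$$
\sum_{j\ge1}c_j^2=\frac38-\frac{\sqrt2}4 .
$$

Similarly $g_j=\pi^{-1}\int_0^\pi\psi(\theta)\sin j\theta\,d\theta$, where $\psi=\cos(\theta/2)/\sqrt{1+s^2}$. Since $\psi(\theta)\psi(\pi-\theta)=\sin\theta/\sqrt{9-\cos^2\theta}$,

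$$
\sum_{i\ge1}g_{2i}^2=\frac1{8\pi}\int_0^\pi[\psi(\theta)-\psi(\pi-\theta)]^2d\theta=\frac{\sqrt2-1}4-\frac1{2\pi}\arcsin\frac13 .
$$

Therefore

$$
\bar M=\frac{17}8L^2-\Big(2-\frac1{\sqrt2}+\frac3{2\pi}\arcsin\frac13\Big)L+o(L),
$$

which proves Eq. (4). For the BTW model on the square, the correction-to-scaling function introduced in [12] is thus

$$
g(x)=a\Big(\frac{8x}{17}-1\Big)e^{-8x/17},\qquad x=t/L^2>0, \tag{31}
$$

where $a=0.6847\ldots$ is the constant in Eq. (4). It changes sign at $x=17/8$ and reaches its maximum $ae^{-2}\approx0.093$ at $x=17/4$.

Equation (29) has a simple interpretation. Old grains are lost at the rate $1/(\rho V)$ set by the bulk density, and the mass balance then fixes the prefactor. At order $1/L$ the surface enters only through its missing mass. This is why the shape $(\tau-1)e^{-\tau}$ is the same in all dimensions $d\ge2$, although the avalanche statistics differ.

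We expect the same shape in the Manna model, with a different amplitude, but we have not proved this. There the history reveals the directions of the jumps, so Eq. (8) need not hold, and the spanning-tree description is not available. In ricepile models the grains leave from the top of a stack, and the residence times have much broader tails [9]. It would be interesting to know which rules for choosing the outgoing grains preserve Eq. (3).

---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[3] S. N. Majumdar and D. Dhar, Physica A **185**, 129 (1992).

[4] V. B. Priezzhev, J. Stat. Phys. **74**, 955 (1994).

[5] V. S. Poghosyan, V. B. Priezzhev and P. Ruelle, J. Stat. Mech. P10004 (2011); R. W. Kenyon and D. B. Wilson, J. Amer. Math. Soc. **28**, 985 (2015).

[6] A. A. Járai, Probab. Surveys **15**, 243 (2018).

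[7] K. Christensen, A. Corral, V. Frette, J. Feder and T. Jøssang, Phys. Rev. Lett. **77**, 107 (1996).

[8] M. Boguñá and A. Corral, Phys. Rev. Lett. **78**, 4950 (1997).

[9] P. Pradhan and D. Dhar, arXiv:cond-mat/0511237.

[10] S. D. da Cunha *et al.*, arXiv:0906.1392; A. Mukherjee and P. Pradhan, arXiv:2211.14070.

[11] P. Pradhan and A. Nagar, arXiv:cond-mat/0403769.

[12] D. Dhar and P. Pradhan, *Probability distribution of residence-times of grains in sandpile models*, arXiv:cond-mat/0404019.

[13] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[14] M. Laczkovich, J. London Math. Soc. **46**, 39 (1992).

[15] R. Cori and Y. Le Borgne, Adv. Appl. Math. **30**, 44 (2003).

[16] O. Bernardi, arXiv:math/0612003.

[17] T. Feder and M. Mihail, Proc. 24th ACM Symposium on Theory of Computing, 26 (1992).

[18] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Ann. Probab. **29**, 1 (2001).

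[19] E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev, Physica A **209**, 347 (1994).

[20] A. Fey, L. Levine and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[21] R. Pemantle, Ann. Probab. **19**, 1559 (1991).

[22] L. Levine and Y. Peres, *The looping constant of $\mathbb Z^d$*, arXiv:1106.2226.

[23] A. Kassel and D. B. Wilson, *The looping rate and sandpile density of planar graphs*, arXiv:1402.4169.
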